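\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tmin}{\varodot}
\newcommand{\tmax}{\varoast}
\newcommand{\st}{\ :\ }
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\mathspan}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of the entangleability of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Barker's conjecture, first established by Aubrun, Lami, Palazuelos and Pl\'avala: the minimal and maximal tensor products of two finite-dimensional proper cones are equal exactly when one of the cones is generated by a basis. In a counterexample of least dimension, each cone has two maximal faces which meet only at the origin. Starting from these faces, a single maximisation produces the vectors and functionals needed to tell the two tensor products apart. The only tools are compactness, separation and basic facts about polyhedral cones.
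\end{abstract}

\maketitle

\section{Introduction}

Two proper cones $\C_1$ and $\C_2$ have a smallest and a largest natural tensor product. The first, $\C_1\tmin\C_2$, consists of the sums of products of positive vectors. The second, $\C_1\tmax\C_2$, consists of the tensors on which all products of positive functionals are nonnegative. For cones of positive semidefinite matrices, the gap between them reflects quantum entanglement. There is no gap when one of the cones is \emph{classical}, that is, generated by a basis. Barker \cite{Barker76,Barker81} conjectured that there is a gap in all other cases.

Namioka and Phelps \cite{NP69} had settled the case where one factor is the cone over a square. Pairs of $3$-dimensional cones and pairs of polyhedral cones were treated in \cite{ALP19}, and further classes in \cite{vDdB}. The full conjecture was proved by Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP21}. They show that every non-classical cone admits a `kite-square sandwiching', and that two sandwichings yield an entangled tensor. The same authors later gave a more direct treatment of the second step \cite{ALPP22}, but the first step is quoted there from \cite{ALPP21}. It is the hard part of the proof. It relies on the degree of maps between spheres, approximation by smooth strictly convex bodies, Asplund's theorem on $d$-exposed points, projective transformations, and the study of an auxiliary parameter $\delta(K)$.

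The proof given here needs none of these. Our starting point is that the geometric step does not have to be carried out for every cone. In a counterexample of least dimension, all proper faces of the cones and of their duals are classical. A count of faces then shows that each cone has two maximal faces meeting only at the origin. With such faces in hand, the required configuration is read off from a point where the pairing between vectors and functionals attains a maximum. The remaining algebra consists of two one-line identities.

Several ingredients come from earlier work. The configurations we use, called crosses below, are a dual form of the `strong incompatibility' of \cite{ALPP22}. Section~\ref{section:algebra} is a variant of the second step of \cite{ALPP21,ALPP22}, and its idea, to test a Popescu--Rohrlich tensor \cite{PR94} against a CHSH functional \cite{CHSH}, belongs to those papers. Descent through faces and duals was used for polyhedral cones in \cite{ALP19,vDdB}, by way of retracts. Maximising the ratio in which a point divides a chord is a classical way of finding affine diameters of a convex body (on which see \cite{Hammer54}), and it lies behind Section~\ref{section:geometry}. What we add is the use of descent for arbitrary cones, and the construction of a cross from two maximal faces. No result of the papers just mentioned is assumed.

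\section{Notation and statement of the main results}

\subsection{Convex cones}

Vector spaces are real and finite-dimensional, and cones are convex. A cone $\C\subset V$ is \emph{proper} if it is closed, contains no line and spans $V$. Its \emph{dual cone} $\C^*=\{f\in V^*\st f\geq0\text{ on }\C\}$ is then proper too, and $\C^{**}=\C$. The cone $\C$ is \emph{classical} if it is generated by a basis of $V$. This holds for $\C$ if and only if it holds for $\C^*$, and it always holds when $\dim V\leq2$.

A \emph{face} of a proper cone $\C$ is a subcone $F$ such that $x,y\in\C$ and $x+y\in F$ imply $x,y\in F$. It satisfies $F=\C\cap\mathspan(F)$, and we view it as a proper cone in its span. The faces other than $\C$ are called \emph{proper faces}; they have smaller dimension than $\C$, and their union is $\partial\C$. A \emph{maximal face} is a proper face contained in no other proper face.

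We use the following textbook facts about a proper cone $\C$ (see \cite{Rockafellar70,Ziegler95}).
\begin{enumerate}
\item[(A)] If a linear subspace does not meet $\inter(\C)$, then some nonzero $f\in\C^*$ vanishes on it. A point of $\C$ is interior if and only if no nonzero $f\in\C^*$ vanishes at it.
\item[(B)] If $u\in V^*$ is positive on $\C\setminus\{0\}$, then $\{v\in\C\st u(v)=1\}$ is compact.
\item[(C)] If $\C$ is finitely generated and has dimension $n\geq3$, then its maximal faces have dimension $n-1$ and are in bijection with the extreme rays of $\C^*$. Each face of dimension $n-2$ lies in exactly two of them.
\end{enumerate}
We also record a consequence of maximality.
\begin{enumerate}
\item[(D)] Let $F$ be a maximal face and $x\in\relint(F)$. Some nonzero $f\in\C^*$ vanishes at $x$, and every such $f$ satisfies $\C\cap\ker f=F$.
\end{enumerate}
Indeed, $f$ exists by (A), and $\C\cap\ker f$ is a proper face containing $F$.

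\subsection{Entangleability of cones}

For proper cones $\C_1\subset V_1$ and $\C_2\subset V_2$, put
\begin{align*}
\C_1\tmin\C_2&=\cone\{x\otimes y\st x\in\C_1,\ y\in\C_2\},\\
\C_1\tmax\C_2&=\{\omega\in V_1\otimes V_2\st(\varphi\otimes\psi)(\omega)\geq0\text{ for all }\varphi\in\C_1^*,\ \psi\in\C_2^*\}.
\end{align*}
The first cone is contained in the second. Following \cite{ALPP21}, we call the pair $(\C_1,\C_2)$ \emph{nuclear} if they are equal, and \emph{entangleable} if they are not.

By (B), a minimal tensor product is generated by a compact convex set not containing $0$, so it is closed. Hence $(\C_1\tmax\C_2)^*=\C_1^*\tmin\C_2^*$ and $(\C_1\tmin\C_2)^*=\C_1^*\tmax\C_2^*$, which shows that
\begin{equation}\label{eq:duality}
(\C_1,\C_2)\text{ is nuclear}\ \Longrightarrow\ (\C_1^*,\C_2^*)\text{ is nuclear}.
\end{equation}
Here is the result we prove.

\begin{theorem}[\cite{ALPP21}]\label{theorem:main}
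A pair of proper cones is nuclear if and only if at least one of the two cones is classical.
\end{theorem}

\subsection{Sketch of proof and organisation of the paper}

The argument rests on two notions.

\begin{definition}
A proper cone $\C$ is \emph{critical} if it is not classical, but all proper faces of $\C$ and of $\C^*$ are classical.
\end{definition}

\begin{definition}
A \emph{cross} in a proper cone $\C$ consists of vectors $x_1,\dots,x_4\in\C$ and nonzero functionals $f_1,\dots,f_4\in\C^*$ such that
\begin{enumerate}
\item[(i)] $x_1+x_3=x_2+x_4$ and $f_1+f_3=f_2+f_4$;
\item[(ii)] $f_i(x_i)=0$ for every $i$;
\item[(iii)] $x_i+x_j\in\inter(\C)$ whenever $i\neq j$.
\end{enumerate}
\end{definition}

By (A), condition (iii) says that a nonzero element of $\C^*$ vanishes at no more than one of the $x_i$. The model to keep in mind is the cone over a square, where the $x_i$ are the midpoints of the sides and the $f_i$ are the equations of the sides.

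\begin{theorem}\label{theorem:cross}
Every critical cone admits a cross.
\end{theorem}

\begin{theorem}\label{theorem:entangleable}
Two proper cones which both admit a cross form an entangleable pair.
\end{theorem}

These two statements give Theorem~\ref{theorem:main}, because nuclearity passes to faces (Lemma~\ref{lemma:faces} below).

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose first that $\C_1$ is generated by a basis $(e_i)$, with dual basis $(e_i^*)$. If $\omega=\sum e_i\otimes v_i$ lies in $\C_1\tmax\C_2$, then $\psi(v_i)=(e_i^*\otimes\psi)(\omega)\geq0$ for all $\psi\in\C_2^*$. Thus $v_i\in\C_2$ and $\omega\in\C_1\tmin\C_2$. The case where $\C_2$ is classical is symmetric.

Conversely, suppose that there is a nuclear pair $(\C_1,\C_2)$ of non-classical cones, and choose one for which $\dim\C_1+\dim\C_2$ is least. By Lemma~\ref{lemma:faces} and minimality, all proper faces of $\C_1$ and of $\C_2$ are classical. By \eqref{eq:duality}, the same reasoning applies to $(\C_1^*,\C_2^*)$. So $\C_1$ and $\C_2$ are critical, and Theorems~\ref{theorem:cross} and~\ref{theorem:entangleable} give a contradiction.
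\end{proof}

We prove Theorem~\ref{theorem:entangleable} in Section~\ref{section:algebra}, two lemmata on faces in Section~\ref{section:lemmata}, and Theorem~\ref{theorem:cross} in Section~\ref{section:geometry}.

\section{Proof of Theorem~\ref{theorem:entangleable}}\label{section:algebra}

We begin with an inequality between real numbers. Its non-strict form appears in \cite{ALPP21}.

\begin{lemma}\label{lemma:scalar}
Let $\xi,\eta\in[0,\infty)^4$ satisfy $\xi_1+\xi_3=\xi_2+\xi_4$ and $\eta_1+\eta_3=\eta_2+\eta_4$. Then
\[
B(\xi,\eta):=\xi_1\eta_1+\xi_3\eta_3-(\xi_2-\xi_1)(\eta_2-\eta_1)\geq0 .
\]
The inequality is strict if each of $\xi$ and $\eta$ has at most one zero coordinate.
\end{lemma}

\begin{proof}
We may assume that $\eta\neq0$, so that $\eta_1+\eta_3>0$. Eliminating $\xi_4$ and $\eta_4$, one verifies that
\[
(\eta_1+\eta_3)\,B(\xi,\eta)=\xi_1\eta_1\eta_2+\xi_2\eta_1\eta_4+\xi_3\eta_3\eta_4+\xi_4\eta_2\eta_3 .
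\]
The four terms on the right are nonnegative. Each $\xi_i$ occurs in one of them and each $\eta_j$ in two, so under the additional hypothesis at least one term is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:entangleable}]
Let $(x_i,f_i)$ be a cross in $\C_1$ and $(x_i',f_i')$ a cross in $\C_2$. Put
\[
d=x_2-x_1=x_3-x_4,\qquad k=f_2-f_1=f_3-f_4,
\]
\[
a=f_1(x_2),\qquad b=f_3(x_4),\qquad\Delta=f_2(x_1)-f_3(x_4),
\]
and use primes for the same quantities in $\C_2$. Exchanging the indices $1$ and $3$ in the first cross gives another cross. This changes the sign of $\Delta$, since by (i) and (ii) the old and new values add up to
\[
f_2(x_1+x_3)-(f_1+f_3)(x_4)=f_2(x_2+x_4)-(f_2+f_4)(x_4)=0 .
\]
We may therefore assume that $\Delta\Delta'\leq0$. Define
\[
\omega=x_1\otimes x_1'+x_3\otimes x_3'-d\otimes d',\qquad
\Omega=f_1\otimes f_3'+f_3\otimes f_1'+k\otimes k' .
\]

We first compute $\Omega(\omega)$. From (ii) we get $f_1(d)=a$ and $f_3(d)=-b$, as well as $k(x_1)=b+\Delta$, $k(x_2)=-a$ and $k(x_4)=b$. It follows that $k(d)=-(a+b+\Delta)$ and $k(x_3)=-(a+\Delta)$. The first two terms of $\Omega$ contribute $ab'$ and $ba'$, and altogether
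\begin{equation}\label{eq:pairing}
\begin{split}
\Omega(\omega)&=ab'+ba'+(b+\Delta)(b'+\Delta')+(a+\Delta)(a'+\Delta')-(a+b+\Delta)(a'+b'+\Delta')\\
&=\Delta\Delta'\leq0 .
\end{split}
\end{equation}

Next we apply Lemma~\ref{lemma:scalar} twice. If $\varphi\in\C_1^*$ and $\psi\in\C_2^*$ are nonzero, take $\xi_i=\varphi(x_i)$ and $\eta_i=\psi(x_i')$. By (iii),
\begin{equation}\label{eq:strict}
(\varphi\otimes\psi)(\omega)=B(\xi,\eta)>0 .
\end{equation}
If $v\in\C_1$ and $v'\in\C_2$, take instead $\xi_i=f_i(v)$ and $\eta=(f_3'(v'),f_4'(v'),f_1'(v'),f_2'(v'))$. Then $\Omega(v\otimes v')=B(\xi,\eta)\geq0$, so $\Omega\in\C_1^*\tmax\C_2^*$. Moreover $\Omega\neq0$, because $\Omega(x_1\otimes x_1')=f_2(x_1)f_2'(x_1')>0$ by (ii) and (iii).

If $(\C_1,\C_2)$ were nuclear, then by \eqref{eq:duality} $\Omega$ would be a nonempty sum of products $\varphi\otimes\psi$ with $\varphi\in\C_1^*$ and $\psi\in\C_2^*$ nonzero. Then \eqref{eq:strict} would give $\Omega(\omega)>0$, contrary to \eqref{eq:pairing}.
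\end{proof}

\section{Preparatory lemmata}\label{section:lemmata}

\subsection{Passing to a face}

\begin{lemma}\label{lemma:faces}
If $(\C_1,\C_2)$ is nuclear and $F$ is a face of $\C_1$, then $(F,\C_2)$ is nuclear.
\end{lemma}

\begin{proof}
Let $\omega\in F\tmax\C_2$. Elements of $\C_1^*$ restrict to elements of $F^*$, so $\omega\in\C_1\tmax\C_2$. Hence $\omega=\sum v_j\otimes v_j'$ with $v_j\in\C_1$ and $v_j'\in\C_2\setminus\{0\}$. Applying some $\psi\in\inter(\C_2^*)$ to the second factor, we find that $\sum\psi(v_j')v_j$ belongs to $\C_1\cap\mathspan(F)=F$. The coefficients are positive and $F$ is a face, so every $v_j$ lies in $F$.
\end{proof}

\subsection{Maximal faces of a critical cone}

\begin{lemma}\label{lemma:disjoint}
A critical cone $\C$ has two maximal faces $F$ and $G$ with $F\cap G=\{0\}$.
\end{lemma}

\begin{proof}
Let $n=\dim\C\geq3$. We first observe that
\begin{equation}\label{eq:count}
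\text{every nonzero $v\in\C$ lies in at most $n-1$ maximal faces.}
\end{equation}
Indeed, $\{f\in\C^*\st f(v)=0\}$ is a proper face of $\C^*$, so it is generated by at most $n-1$ nonzero functionals $g_j$. By (D), a maximal face $G$ containing $v$ equals $\C\cap\ker f$ for some nonzero $f=\sum c_jg_j$ with all $c_j\geq0$. Any $g_j$ with $c_j>0$ vanishes on $G$, and then $G=\C\cap\ker g_j$. This proves \eqref{eq:count}.

Fix a maximal face $F$. It is generated by linearly independent vectors $v_1,\dots,v_l$. Assume that every maximal face meets $F$ outside the origin. The intersection is a nonzero face of $F$, so every maximal face contains some $v_i$. By \eqref{eq:count}, there are only finitely many maximal faces. They are finitely generated and their union $\partial\C$ generates $\C$. Thus $\C$ is finitely generated, and (C) applies.

In particular $l=n-1$, and for each $j$ there is a maximal face $G_j$ with $G_j\cap F=\cone\{v_i\st i\neq j\}$. The vector $v_i$ lies in the $n-1$ distinct maximal faces $F$ and $G_j$ ($j\neq i$), hence by \eqref{eq:count} in no other. So $F,G_1,\dots,G_{n-1}$ are all the maximal faces of $\C$. Then $\C^*$ has exactly $n$ extreme rays, which makes $\C^*$ and $\C$ classical, a contradiction.
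\end{proof}

\begin{remark}
The lemma needs the hypothesis on $\C$ as well as the one on $\C^*$. The cone over a triangular bipyramid satisfies the first, and the cone over a product of two triangles satisfies the second. In both polytopes, any two facets meet.
\end{remark}

\section{Proof of Theorem~\ref{theorem:cross}}\label{section:geometry}

Let $\C\subset V$ be critical, so that $\dim V\geq3$, and let $F$ and $G$ be given by Lemma~\ref{lemma:disjoint}. Choose $x\in\relint(F)$ and $w\in\relint(G)$; both are nonzero. By (D), there are $p,q\in\C^*$ with $\C\cap\ker p=F$ and $\C\cap\ker q=G$. Since $F\cap G=\{0\}$, the functional $p+q$ is positive on $\C\setminus\{0\}$, and we may rescale $p$ and $q$ so that $p(w)=q(x)=1$. For every $v\in\C$,
\begin{equation}\label{eq:interior}
p(v)>0\ \Longrightarrow\ x+v\in\inter(\C),\qquad q(v)>0\ \Longrightarrow\ w+v\in\inter(\C).
\end{equation}
Indeed, if a nonzero $f\in\C^*$ vanishes at $x+v$, then it vanishes at $x$ and at $v$, so $v\in F$ by (D). The second implication is symmetric. In particular $e=x+w$ is an interior point, and $p(e)=q(e)=1$.

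The vectors $x,w$ and the functionals $p,q$ make up half of the cross. To find the other half, consider the sets
\[
K=\{v\in\C\st p(v)=q(v)=1\},\qquad L=\{f\in\C^*\st f(e)=1\},
\]
which are nonempty and, by (B), compact. Choose $y\in K$ and $s\in L$ such that
\[
s(y)=m:=\max\{f(v)\st v\in K,\ f\in L\}.
\]
We have $m>1$. To see this, take a nonzero $h\in\ker p\cap\ker q$, small enough that $e+h\in K$. As $p+q$ vanishes at $-h$, this vector is not in $\C$. So $f(h)>0$ for some $f\in L$, and $f(e+h)>1$.

Maximality with respect to $f$ gives the fourth vector. Put $z=me-y$. Then $f(z)\geq0$ for every $f\in L$, so that
\[
z\in\C,\qquad s(z)=0,\qquad p(z)=q(z)=m-1>0 .
\]

Maximality with respect to $v$ gives the fourth functional. Let $H=\ker(p-q)$, and let $\ell$ be the restriction of $mp-s$ to $H$. Since $K$ generates $\C\cap H$, we have $\ell\geq0$ on $\C\cap H$. Also $\ell(y)=0$ and $\ell(e)=m-1>0$. The subspace $\ker\ell$ contains no point $v\in\inter(\C)$, for otherwise $\ell$ would be negative at $v-\varepsilon e\in\C\cap H$ for small $\varepsilon>0$. By (A), some nonzero $r\in\C^*$ vanishes on $\ker\ell$. As $r(e)>0$, we may rescale $r$ so that $r(e)=\ell(e)$, and then $r=\ell$ on $H$. In particular $r(y)=0$. Moreover $r+s$ agrees with $mp$ on $H$, so it vanishes on $\ker p\cap\ker q$. Therefore
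\[
r+s=\alpha p+\beta q
\]
for some real numbers $\alpha$ and $\beta$. Evaluating at $w$ and at $x$, and using \eqref{eq:interior} with $v=z$, we obtain
\[
\alpha\geq s(w)=s(w+z)>0,\qquad\beta\geq s(x)=s(x+z)>0 .
\]

Finally, set
\[
(x_1,x_2,x_3,x_4)=(mx,\,y,\,mw,\,z),\qquad(f_1,f_2,f_3,f_4)=(\alpha p,\,r,\,\beta q,\,s).
\]
The $f_i$ are nonzero elements of $\C^*$, and conditions (i) and (ii) hold by construction. As for (iii), the point $x_1+x_3=x_2+x_4=me$ is interior. The other four sums are interior by \eqref{eq:interior}, since $p$ and $q$ are positive at both $y$ and $z$. We have found a cross in $\C$, which proves Theorem~\ref{theorem:cross}. \qed

\begin{remark}
Theorem~\ref{theorem:main} is obtained in full, and with it the corollaries that \cite{ALPP21} derives from it on positive maps, operator systems and products of several cones. We do not reprove the intermediate result of \cite{ALPP21} that \emph{every} non-classical cone admits a kite-square sandwiching. The reduction to critical cones makes it unnecessary.
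\end{remark}

\end{document}
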